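\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Linear heat invariants and inverse spectral problems]{Linear heat invariants and their applications to inverse spectral problems on toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

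\begin{abstract}
Let $M$ be a compact toric K\"ahler manifold of complex dimension $n\ge2$ and $V$ a torus invariant potential on $M$. We show that if $M=\CP^n$, the equivariant spectra of $\hbar^2\Delta+V$ for any two values of $\hbar$ determine $V$ on the whole manifold, the only hypothesis being that $V$ is bounded. This improves a theorem of Guillemin and Wang, which uses infinitely many values of $\hbar$, requires $V$ to be convex and to satisfy a monotonicity condition, and concerns only part of the moment polytope. We also show that on every $M$, for a generic toric K\"ahler metric, the semi-classical equivariant spectrum determines every continuous $V$. Both proofs rest on a family of spectral invariants which depend linearly on the potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\bbR^n/2\pi\bbZ^n$ act by isometries on a compact Riemannian manifold $M$, let $\Delta\ge0$ be the Laplacian, and let $V:M\to\bbR$ be bounded, measurable and $G$-invariant. The operator
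\begin{equation}\label{P}
\hbar^2\Delta+V
\end{equation}
preserves each weight space $L^2(M)_\beta$, $\beta\in\bbZ^n$. Its \emph{equivariant spectrum} is the list, for every $\beta$, of its eigenvalues on $L^2(M)_\beta$, counted with multiplicity. We will be concerned with recovering $V$ from these data when $M$ is a toric manifold. In this case $V$ is a function on the interior, $\cP$, of the moment polytope.

The known results on this problem start from the asymptotic formula of Dryden, Guillemin and Sena-Dias \cite{DGS2} for the spectrum on $L^2(M)_{\alpha/\hbar}$, where $1/\hbar$ runs through the large integers. This formula shows that
\begin{equation}\label{calpha}
c_\alpha=\inf_{x\in\cP}\big(V(x)+W(x,\alpha)\big)
\end{equation}
is a spectral invariant, $W(x,\alpha)$ being the squared length of $\alpha$ on the orbit over $x$. Guillemin and Wang \cite{GW1} interpreted (\ref{calpha}) as a generalized Legendre transform of $V$ and gave conditions for inverting it. For $\CP^n$, where $\cP$ is the standard simplex, their main theorem \cite[Theorem 4.6]{GW1} states that if
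\begin{subequations}\label{GWhyp}
\begin{align}
&V\text{ is smooth and strictly convex},\\
&\partial V/\partial x_i<0\text{ for all $i$ on the hyperplane }x_1+\dots+x_n=\tfrac12,
\end{align}
\end{subequations}
then $V$ is spectrally determined on $\mathcal R=\{x\in\cP\ |\ \sum x_i>\frac12\}$. For other toric manifolds they obtain results for convex potentials on subregions of $\cP$, and local results near non-degenerate minima of $V+W$.

This method was extended to non-abelian groups in \cite{GW2}, where perturbations of the metric are used to make the Legendre transform locally invertible. There are also results for metrics which depend on one variable: $S^1$-invariant ``single well'' metrics on $S^2$ \cite{DMS}, and $U(n)$-invariant K\"ahler metrics on $\CP^n$ \cite{RS}. Normal form methods (see \cite{We} for a recent result and references) recover the Taylor series of a potential at the bottom of a well, and hence give global results for analytic potentials. We know of no earlier theorem which recovers an arbitrary smooth invariant potential on a compact toric manifold.

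We will prove two theorems of this kind. Let $n\ge2$.

\medskip
\noindent\textbf{(I)} \emph{On $\CP^n$ with the Fubini--Study metric, every bounded measurable invariant potential is determined, almost everywhere, by the equivariant spectra of \eqref{P} for any two distinct values of $\hbar>0$} (Theorem \ref{main1}).

\medskip
\noindent\textbf{(II)} \emph{On every compact toric manifold of dimension $2n$ there is a residual set of toric K\"ahler metrics for which every continuous invariant potential is determined by the equivariant spectra of \eqref{P} for any infinite set of values of $\hbar>0$} (Theorem \ref{main2}).
\medskip

Thus (I) removes both hypotheses (\ref{GWhyp}), replaces $\mathcal R$ by all of $\cP$, and replaces infinitely many operators by two. In (II) the set of metrics does not depend on the potentials. We will see that (I) is false for $n=1$, that (II) is false without genericity, and that the invariants (\ref{calpha}) cannot yield (I).

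The invariants that we use instead come from the equivariant heat trace, which was studied by Donnelly \cite{Do} and applied to toric manifolds in \cite{DGS1}. After fixing notation in section 2, we show in section 3 that by comparing several values of $\hbar$ one can isolate the part of this trace which is linear in $V$. (For earlier uses of higher order semi-classical trace invariants in inverse problems see \cite{CdV}, \cite{GUW} and \cite{DMS}.) The inverse problem then becomes the problem of showing that certain functions on $\cP$, which depend only on the metric, have dense span.

In section 4 we settle this for $\CP^n$ by an algebraic argument. In section 5 we treat generic metrics. There the generalized Legendre transform of \cite{GW1} reappears, as the phase of an oscillatory integral, and the proof exploits the fact that it has more than one branch.

\section{Toric manifolds and their K\"ahler metrics}

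Let $M$ be a compact connected symplectic toric manifold of dimension $2n$. Write $\cP=\{x\in\bbR^n\ |\ l_i(x)>0,\ 1\le i\le d\}$, where the $l_i$ are affine and the $dl_i$ are the primitive inward normals to the facets. For $v\in C^\infty(\overline\cP)$ put
\[
u=\frac12\sum l_i\log l_i+v,\qquad U=\Big[\frac{\partial^2u}{\partial x_i\partial x_j}\Big],\qquad H=U^{-1}.
\]
Let $\cK$ be the set of real $v$ for which $U>0$ on $\cP$ and the smooth function $\det U\cdot\prod l_i$ is positive on $\overline\cP$. By theorems of Guillemin \cite{G} and Abreu \cite{Ab}, for $v\in\cK$ the metric
\begin{equation}\label{metric}
\sum U_{ij}\,dx_idx_j+\sum H_{ij}\,d\theta_id\theta_j
\end{equation}
on the open dense set $\cP\times G$ extends to a toric K\"ahler metric on $M$. Up to equivariant symplectomorphism all toric K\"ahler metrics arise in this way. The \emph{canonical} metric, which is the one used in \cite{GW1}, corresponds to $v=0$.

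The Riemannian volume of (\ref{metric}) is $dx\,d\theta$. On the weight space $L^2(M)_\beta$ the Laplacian is $D+W(x,\beta)$, where
\[
D=-\sum\partial_iH_{ij}\partial_j,\qquad W(x,\alpha)=\langle U(x)\alpha,\alpha\rangle .
\]

Any two metrics on $M$ are comparable, so $U$ is bounded below by a positive multiple of $\sum dl_i\otimes dl_i/l_i$, and hence of the identity. A $C^2$-small change of $v$ therefore replaces $U$ by a matrix between $\frac12U$ and $2U$. Thus $\cK$ is open in the Fr\'echet space $C^\infty(\overline\cP)$, and is a Baire space. Moreover, if we set
\[
\delta(x)=\min_i l_i(x),\qquad \Omega=\{\alpha\in\bbR^n\ |\ dl_i(\alpha)\neq0\text{ for all }i\},
\]
then, locally uniformly in $v\in\cK$ and $\alpha\in\Omega$,
\begin{equation}\label{bounds}
|H|\le C,\qquad|\partial^\gamma U|\le C_\gamma\,\delta^{-1-|\gamma|},\qquad W(x,\alpha)\ge c/\delta(x).
\end{equation}

\section{Spectral invariants which are linear in the potential}

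Throughout this section $V_1$ and $V_2$ are bounded measurable invariant potentials, $f=V_1-V_2$, and $k_t$ is the heat kernel of $\Delta$.

\begin{lemma}\label{linear}
Suppose that $\hbar^2\Delta+V_1$ and $\hbar^2\Delta+V_2$ have the same equivariant spectrum for $r$ distinct values $\hbar_1,\dots,\hbar_r>0$. Then as $t\to0$, uniformly in $g\in G$,
\[
t^n\int_Mf(m)\,k_t(m,gm)\,dm=O(t^r).
\]
\end{lemma}

\begin{proof}
Let $Z_j(\zeta)=\Tr\big(g^*e^{-t\Delta-\zeta V_j}\big)$. The $k$th term of the Dyson series for $e^{-t\Delta-\zeta V_j}$ is
\[
(-\zeta)^k\int_{s_i\ge0,\ s_0+\dots+s_k=1}e^{-s_0t\Delta}V_j\,e^{-s_1t\Delta}\cdots V_j\,e^{-s_kt\Delta}\,ds_1\cdots ds_k .
\]
By H\"older's inequality for Schatten norms, its trace norm is at most $|\zeta|^k\|V_j\|_\infty^k\Tr e^{-t\Delta}/k!$. Since $\Tr e^{-t\Delta}=O(t^{-n})$, we get for $t\le1$
\[
t^n(Z_1-Z_2)(\zeta)=\sum_{k\ge1}a_k\zeta^k,\qquad|a_k|\le C^k/k!,
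\]
with $C$ independent of $t$ and $g$. Because $g^*$ commutes with $\Delta$,
\[
a_1=-t^n\Tr(g^*fe^{-t\Delta})=-t^n\int_Mf(m)k_t(m,gm)\,dm .
\]
By hypothesis $Z_1=Z_2$ at $\zeta=t/\hbar_i^2$. Hence $\sum_{k=1}^r(a_kt^k)\hbar_i^{-2k}=O(t^{r+1})$ for $i=1,\dots,r$. Inverting this Vandermonde system gives $a_1t=O(t^{r+1})$.
\end{proof}

Recall that near the diagonal there is a uniform expansion
\begin{equation}\label{MP}
k_t(m,m')\sim(4\pi t)^{-n}e^{-d(m,m')^2/4t}\sum_{j\ge0}t^j\Theta_j(m,m'),
\end{equation}
with $\Theta_j$ smooth and locally determined by the metric and $\Theta_0(m,m)=1$. Away from the diagonal $k_t=O(t^\infty)$. (See \cite[Chapter 2]{BGV}.) These facts and Lemma \ref{linear} are all that we need for $\CP^n$. The rest of this section is preparation for section 5.

Let $\Phi$ be a smooth function. The kernel of $\exp(-\eps^2D-\Phi)$ with respect to $dx$ has on the diagonal the local semi-classical expansion (cf.\ \cite{BP})
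\begin{equation}\label{scheat}
(4\pi\eps^2)^{-n/2}(\det U)^{1/2}e^{-\Phi}\sum_{k\ge0}\eps^{2k}\,b_k[H,\Phi].
\end{equation}
The coefficients are found by solving
\[
\Big(\partial_s+\langle Hp,p\rangle+\Phi-i\eps\sum\big(2H_{ij}p_j\partial_i+(\partial_iH_{ij})p_j\big)+\eps^2D\Big)a=0,\qquad a|_{s=0}=1,
\]
in powers of $\eps$, and integrating $(2\pi\eps)^{-n}a|_{s=1}$ over $p\in\bbR^n$. In this equation each power of $\eps$ comes with one derivative in $x$. Hence
\begin{equation}\label{count}
\parbox{0.85\textwidth}{$b_k$ is a universal polynomial in the entries of $U$ and $H$ and the derivatives of positive order of $H$ and $\Phi$, and each of its monomials contains exactly $2k$ derivatives.}
\end{equation}

We will need one explicit case. If $H$ is constant, the Feynman--Kac formula identifies $e^{-\Phi(x)}\sum\eps^{2k}b_k$ with the Taylor series in $\eps$ of the expectation of $\exp\big(-\int_0^1\Phi(x+\eps\gamma_s)\,ds\big)$. Here $\gamma$ is the Brownian bridge with covariance $2s(1-s')H$, $s\le s'$. The coefficients of these series are polynomials in the jet of $\Phi$, up to the factor $e^{-\Phi(x)}$, so the identity holds for complex $\Phi$ as well. The Gaussian vector $\int_0^1\gamma_s\,ds$ has covariance $H/6$, and its covariance with $\gamma_s$ is $s(1-s)H$. So for $\Phi=a\cdot x+\tau e^{\kappa\cdot x}$, with $a,\kappa\in\bbC^n$, we have modulo $\tau^2$
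\begin{equation}\label{model}
\sum\eps^{2k}b_k=e^{\eps^2\langle Ha,a\rangle/12}\Big(1+\tau e^{\kappa\cdot x}\Big(1-\int_0^1e^{\eps^2s(1-s)\langle H\kappa,\kappa-a\rangle}ds\Big)\Big),
\end{equation}
the pairing being bilinear. Note that the term linear in $\tau$ vanishes when $\kappa=a$.

For $\alpha\in\Omega$ and $\operatorname{Re}z>0$ define
\begin{equation}\label{Ek}
E_k(x,\alpha;z)=(\det U)^{1/2}\,e^{-zW(x,\alpha)}\,b_k[H,zW(\cdot,\alpha)](x).
\end{equation}
By (\ref{bounds}) and (\ref{count}) this is a bounded function of $x$. By dominated convergence it is, as an element of $L^1(\cP)$, continuous in $(v,\alpha)$ and holomorphic in $z$. We denote by $\cE(v)$ the closed complex span in $L^1(\cP)$ of all the functions (\ref{Ek}). This space is invariant under complex conjugation.

\begin{proposition}\label{annihilate}
If $\hbar^2\Delta+V_1$ and $\hbar^2\Delta+V_2$ have the same equivariant spectrum for infinitely many $\hbar>0$, then $\int_\cP fE\,dx=0$ for all $E\in\cE(v)$.
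\end{proposition}

\begin{proof}
Let $m$ lie over $x$. Taylor expansion of (\ref{MP}) gives, for each $\xi\in\bbR^n$ and uniformly in $m$,
\[
(4\pi\eps^2)^nk_{\eps^2}(m,\exp(\eps\xi)m)\sim\sum_j\eps^jP_j(x,\xi).
\]
Here $P_j$ is $e^{-\langle H(x)\xi,\xi\rangle/4}$ times a polynomial in $\xi$ whose coefficients are bounded functions of $x$. By Lemma \ref{linear},
\begin{equation}\label{Pj}
\int_\cP f(x)P_j(x,\xi)\,dx=0\qquad\text{for all $j$ and $\xi$}.
\end{equation}

Now fix $x\in\cP$ and let $\alpha$ range over a bounded part of $\eps\bbZ^n$. We compute
\[
\int_Gk_{\eps^2}(m,\exp(\theta)m)\,e^{i\alpha\cdot\theta/\eps}\,d\theta
\]
in two ways. Since $G$ acts freely at $m$, (\ref{MP}) and the substitution $\theta=\eps\xi$ give the expansion $(4\pi\eps)^{-n}\sum\eps^j\widehat P_j(x,\alpha)$, where $\widehat P_j=\int P_je^{i\alpha\cdot\xi}d\xi$. On the other hand, the integral is the value at $(x,x)$ of the kernel of $\exp(-\eps^2D-W(\cdot,\alpha))$, and so has the expansion (\ref{scheat}). (The boundary of $\cP$ plays no role, since modulo $O(\eps^\infty)$ the integrand depends only on the metric near the orbit of $m$.) Both expansions are uniform in $\alpha$, and $\eps\bbZ^n$ becomes dense as $\eps\to0$. Therefore
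\[
\widehat P_{2k}(x,\alpha)=(4\pi)^{n/2}E_k(x,\alpha;1).
\]

Pairing (\ref{Pj}) with the Fourier transform of an arbitrary element of $C_0^\infty(\Omega)$, and using Fubini's theorem, we get $\int fE_k(x,\alpha;1)\,dx=0$ for $\alpha\in\Omega$. For $z>0$ we have $E_k(x,\alpha;z)=E_k(x,\sqrt z\,\alpha;1)$, and the case $\operatorname{Re}z>0$ follows by analytic continuation.
\end{proof}

We will use the functions $E_k$ with $z=1-i\omega$ and $\omega\to+\infty$. Let
\[
w(x,\alpha)=\langle H\,d_xW,d_xW\rangle .
\]
Given a real smooth function $\psi$ and a real $\chi_1\in C_0^\infty(\cP)$, put
\begin{equation}\label{hpm}
h_\pm=\omega^{-2}\chi_1e^{\pm i\omega\psi}.
\end{equation}
Let $\dot E_k^\pm$ be the derivative of $E_k$ with respect to $v$ in the direction $h_\pm$, the derivative being extended complex linearly.

\begin{lemma}\label{top}
Let $z=1-i\omega$.
\begin{enumerate}
\item $b_k[H,zW]$ is a polynomial in $\omega$ of degree at most $2k$, in which the coefficient of $\omega^{2k}$ is $(-w/12)^k/k!$.
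\item $e^{-i\omega(W\pm\psi)}\dot E_k^\pm$ is a Laurent polynomial in $\omega$ of degree at most $2k+1$. Its coefficients are smooth in $(x,\alpha)$ and vanish for $x\notin\operatorname{supp}\chi_1$.
\item At points $(x,\alpha)$ where $d_xW=d\psi$,
\[
\dot E_k^-=-i\omega\,\chi_1\langle d\psi,\alpha\rangle^2e^{-i\omega\psi}E_k+O(\omega^{2k}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{count}) a monomial of $b_k$ has at most $2k$ factors involving $\Phi$. If it has $2k$, these are all first derivatives, and $H$ is not differentiated. The sum of such monomials is given by (\ref{model}) with $\tau=0$. This proves (1).

The variation of $U$ is $\dot U=-e^{\pm i\omega\psi}\big(\chi_1\,d\psi\otimes d\psi+O(\omega^{-1})\big)$. Hence the derivatives of order $m$ of $\dot U$, $\dot H$ and $\dot W$ are $e^{\pm i\omega\psi}$ times Laurent polynomials of degree at most $m$. There are three kinds of terms in $\dot E_k^\pm$.

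First, varying $\det U$, or a factor of $b_k$ involving $U$ or $H$, gives terms of degree at most $2k$, by (\ref{count}).

Second, varying a factor $\partial^\gamma\Phi$ of $b_k$ gives terms of degree at most $(1+|\gamma|)+(2k-|\gamma|)=2k+1$. This degree is attained only if $H$ is not differentiated and all the other factors involving $\Phi$ are first derivatives. The sum of these top coefficients is therefore a multiple of the coefficient of $\tau\eps^{2k}$ in (\ref{model}), with $H$ frozen at $x$, $a=-i\,d_xW$ and $\kappa=\pm i\,d\psi$. In the situation of (3) we have $\kappa=a$, so this sum is zero.

Third, varying the exponential gives $-z\dot WE_k$. This has degree at most $2k+1$ and is, to top order, the main term in (3).
\end{proof}

\section{Inverse spectral results on $\CP^n$}

Rescaling the metric only rescales $\hbar$, so we may take $\CP^n$ to be the quotient of the unit sphere in $\bbC^{n+1}$ by $S^1$. We use the barycentric coordinates $x_j=|z_j|^2$, $0\le j\le n$, on $\cP$, so that $\sum x_j=1$. For $\xi\in\bbR^{n+1}$ define
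\begin{gather*}
A=\sum_{i<j}x_ix_j(\xi_i-\xi_j)^2,\qquad B=\sum_{i<j}x_ix_j(\xi_i-\xi_j)^4,\\
C=\sum_{i<j<k}x_ix_jx_k(\xi_i-\xi_j)^2(\xi_i-\xi_k)^2(\xi_j-\xi_k)^2 .
\end{gather*}

\begin{lemma}\label{moments}
Suppose that $\hbar^2\Delta+V_1$ and $\hbar^2\Delta+V_2$ have the same equivariant spectrum for two values of $\hbar>0$, and let $d\nu=(V_1-V_2)\,dx$. Then
\begin{equation}\label{AC}
\int A^k\,d\nu=\int A^kC\,d\nu=0\qquad\text{for all $k\ge0$ and all $\xi$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ multiply $z_j$ by $e^{i\sqrt t\,\xi_j}$, and let $\rho=d(m,gm)$. Then
\[
\sin^2\rho=1-\Big|\sum x_je^{i\sqrt t\,\xi_j}\Big|^2=tA-\frac{t^2}{12}B+O(t^3),
\]
so $\rho^2=tA+t^2(\frac13A^2-\frac1{12}B)+O(t^3)$. Since $\CP^n$ is two-point homogeneous, the $\Theta_j$ in (\ref{MP}) are smooth functions of $\rho^2$. Hence there are constants $c$ and $c'$ such that
\[
(4\pi t)^nk_t(m,gm)=e^{-A/4}\Big(1+t\Big(\frac B{48}-\frac{A^2}{12}+cA+c'\Big)+O(t^2)\Big).
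\]
Apply Lemma \ref{linear} with $r=2$, and separate the homogeneous components in $\xi$. The term of order $t^0$ gives $\int A^kd\nu=0$. The term of order $t$ then gives $\int A^kB\,d\nu=0$.

Let $\mathcal S$ be the space of polynomials $Q(x,\xi)$ with $\int A^kQ\,d\nu=0$ for all $k$ and $\xi$. It contains $1$ and $B$ and is stable under multiplication by $A$. Put $\mu_r=\sum x_i\xi_i^r$ and
\[
A_2=\mu_3-\mu_1\mu_2,\qquad A_3=\mu_4-\mu_1\mu_3,\qquad A_{22}=\mu_4-\mu_2^2 .
\]
Then
\[
A=\mu_2-\mu_1^2,\qquad B=4A_3-3A_{22},\qquad C=\det[\mu_{i+j}]_{0\le i,j\le2}=AA_{22}-A_2^2,
\]
where the expression for $C$ as a determinant is the Cauchy--Binet formula. The vector fields $X_r=\frac12\sum\xi_i^r\,\partial/\partial\xi_i$ satisfy
\[
X_3A=A_3,\qquad X_2A=A_2,\qquad X_2A_2=A_3+\tfrac12A_{22}.
\]
Applying $X_3$ to $\int A^{k+1}d\nu=0$ shows that $A_3\in\mathcal S$. Since $B\in\mathcal S$, we get $A_{22}\in\mathcal S$ and $X_2A_2\in\mathcal S$. Applying $X_2$ twice to $\int A^{k+2}d\nu=0$ now shows that $A_2^2\in\mathcal S$. Thus $C\in\mathcal S$.
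\end{proof}

It remains to show that (\ref{AC}) forces $\nu$ to vanish. We begin with the triangle.

\begin{lemma}\label{triangle}
If $n=2$, a finite signed measure $\nu$ on $\cP$ which satisfies \eqref{AC} is zero.
\end{lemma}

\begin{proof}
Let $s=(s_0,s_1,s_2)=(x_1x_2,\,x_0x_2,\,x_0x_1)$ and $q=s_0s_1+s_0s_2+s_1s_2$. On $\cP$,
\begin{equation}\label{roman}
q=x_0x_1x_2,\qquad q^2=s_0s_1s_2,\qquad x_i=q/s_i .
\end{equation}
For the moment regard the $s_i$ as independent complex variables. With $a=\xi_1-\xi_0$ and $b=\xi_2-\xi_0$,
\[
A=(s_0+s_2)a^2-2s_0ab+(s_0+s_1)b^2
\]
is the general binary quadratic form in $(a,b)$, and its determinant is $q$. Let $\mathcal H_k\subset\bbC[s]$ be the span of the polynomials $A^k$ as $(a,b)$ ranges over $\bbR^2$.

The cone $q=0$ is parametrized by writing $A=(ay_1+by_2)^2$. A form $F(s)$ of degree $k$ pulls back to a form of degree $2k$ in $y$, and every such form is a combination of the powers $(ay_1+by_2)^{2k}$. So $F$ agrees on the cone with an element of $\mathcal H_k$, and the difference is divisible by the irreducible polynomial $q$. (This is the classical decomposition into harmonic polynomials.) Applying this twice we get
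\[
F=F_1+qF_2+q^2F_3,\qquad F_1\in\mathcal H_k,\quad F_2\in\mathcal H_{k-2},
\]
where $F_3$ is a form of degree $k-4$, and terms of negative degree are zero.

On $\cP$ the function $C$ is $q$ times a non-zero polynomial in $\xi$, so (\ref{AC}) gives $\int F_1\,d\nu=\int qF_2\,d\nu=0$. By (\ref{roman}), $q^2F_3$ agrees on $\cP$ with $s_0s_1s_2F_3$, which has degree $k-1$. By induction on $k$, $\nu$ annihilates every polynomial in $s$. Hence its push-forward by the bounded map $x\mapsto s$ is zero. By (\ref{roman}) this map is a homeomorphism of $\cP$ onto its image, so $\nu=0$.
\end{proof}

\begin{lemma}\label{simplex}
For every $n\ge2$, a finite signed measure $\nu$ on $\cP$ which satisfies \eqref{AC} is zero.
\end{lemma}

\begin{proof}
Write $y=(x_1,\dots,x_n)$. We will prove by induction on $p$ that
\begin{equation}\label{Hp}
\int\varphi(x_0)\,y^\gamma\,d\nu=0\qquad\text{for all polynomials $\varphi$ and all $|\gamma|=p$}.
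\end{equation}

Fix $j\ge1$, and give all the $\xi_i$ with $i\neq0,j$ a common value. Then $A$ and $C$ become the corresponding polynomials for the triangle with coordinates $(x_0,x_j,1-x_0-x_j)$. By Lemma \ref{triangle} the push-forward of $\nu$ to this triangle is zero. This proves (\ref{Hp}) for $p=0$ and $p=1$.

Let $p\ge2$, and assume (\ref{Hp}) for all smaller values. Put $\xi=(\tau,\eta)$ with $\eta\in\bbR^n$, and let $Y=y\cdot\eta$. Then
\[
-A=(x_0^2-x_0)\tau^2+2x_0\tau Y+Y^2-\sum y_j\eta_j^2 .
\]
Call a monomial in $(x_0,y,\tau,\eta)$ \emph{negligible} if its degree in $y$ is less than its degree in $\eta$. Up to negligible monomials, $C$ equals
\[
x_0\tau^4\sum_{j<k}y_jy_k(\eta_j-\eta_k)^2=x_0\tau^4\Big((1-x_0)\sum y_j\eta_j^2-Y^2\Big),
\]
and hence equals $-x_0\tau^4Y^2$. No monomial in these expressions for $A$ and $C$ has larger degree in $y$ than in $\eta$. So a product of them with a negligible factor is negligible.

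By (\ref{AC}), $\int e^{-A}d\nu=\int Ce^{-A}d\nu=0$. Take the components of degree $p$ in $\eta$. By the induction hypothesis the negligible monomials contribute nothing, and we are left with
\begin{equation}\label{two}
\begin{aligned}
\int e^{(x_0^2-x_0)\tau^2}\,Q_p(x_0\tau)\,Y^p\,d\nu&=0,\\
\int x_0\,e^{(x_0^2-x_0)\tau^2}\,Q_{p-2}(x_0\tau)\,Y^p\,d\nu&=0 .
\end{aligned}
\end{equation}
Here $Q_p$ is defined by $e^{2rY+Y^2}=\sum_pQ_p(r)Y^p$, that is,
\[
Q_p(r)=\sum_{0\le j\le p/2}\frac{(2r)^{p-2j}}{j!\,(p-2j)!}.
\]

Let $m\ge0$ have the same parity as $p$. The coefficient of $\tau^m$ in $e^{(x_0^2-x_0)\tau^2}Q_p(x_0\tau)$ is a polynomial in $x_0$ of degree exactly $m$. Indeed its coefficient of $x_0^m$ is the coefficient of $r^m$ in $e^{r^2}Q_p(r)$, which is positive. In the same way the second line of (\ref{two}) supplies a polynomial of degree exactly $m+1$.

If $p$ is even these polynomials span $\bbR[x_0]$. If $p$ is odd they are all divisible by $x_0$, and they span $x_0\bbR[x_0]$. In either case the push-forward of $Y^p\nu$ by $x_0$ is a multiple of the point mass at $0$. Since $x_0>0$ on $\cP$, it is zero. As $\eta$ is arbitrary, this proves (\ref{Hp}). Thus $\nu$ annihilates all polynomials.
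\end{proof}

Lemmas \ref{moments} and \ref{simplex} together give the first of our two main results.

\begin{theorem}\label{main1}
Let $n\ge2$, and let $V_1$ and $V_2$ be bounded measurable real $G$-invariant functions on $\CP^n$. If $\hbar^2\Delta+V_1$ and $\hbar^2\Delta+V_2$ have the same equivariant spectrum for two distinct values of $\hbar>0$, then $V_1=V_2$ almost everywhere.
\end{theorem}

\begin{remarks}
(1) The theorem fails for $n=1$, because reflection in the equator of $\CP^1$ is an isometry which commutes with $G$.

\noindent(2) The invariants (\ref{calpha}) do not determine $V$ on all of $\mathcal R$, even under the hypotheses (\ref{GWhyp}). In the normalization of \cite{GW1}, $W=\frac12\sum_{i=0}^n\alpha_i^2/x_i$ with $\alpha_0=-(\alpha_1+\dots+\alpha_n)$. Let $e_1$ be the vertex $x_1=1$. By the Cauchy--Schwarz inequality, the derivative of $2W$ in the direction $e_1-x$ is
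\[
\sum_{j\neq1}\frac{\alpha_j^2}{x_j}-\frac{(1-x_1)\alpha_1^2}{x_1^2}\ \ge\ \alpha_1^2\Big(\frac1{1-x_1}-\frac{1-x_1}{x_1^2}\Big),
\]
which is non-negative for $x_1\ge\frac12$. The potential
\[
V=\big(x_1+\dots+x_n-\tfrac34\big)^2+\tfrac14(x_1^2+\dots+x_n^2)
\]
satisfies (\ref{GWhyp}), and increases in the direction $e_1-x$ on the set $\{x_1>\frac34\}\subset\mathcal R$. So the infimum in (\ref{calpha}) may be taken over $\{x_1\le\frac34\}$. Adding to $V$ a $C^2$-small non-negative function supported in $\{x_1>\frac34\}$ therefore preserves both (\ref{GWhyp}) and every $c_\alpha$. The Legendre argument recovers $V$ only on the set swept out by the minima of $V+W(\cdot,\alpha)$. The conclusion of \cite[Theorem 4.6]{GW1} on the rest of $\mathcal R$ follows from Theorem \ref{main1}.
\end{remarks}

\section{Inverse spectral results for generic toric metrics}

Now let $M$ be any compact toric manifold with $n\ge2$. In view of Proposition \ref{annihilate}, we want to show that for generic $v$ the space $\cE(v)$ comes arbitrarily close to probability densities supported in any given ball.

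The plan is as follows. We approximate one oscillatory function, $\chi e^{i\omega\psi}$, by elements of $\cE(v)$ in two different ways. We then give the metric a small perturbation which oscillates with the same phase. The two approximations respond differently, and their difference contains a multiple of $\chi$ which does not oscillate.

\subsection{Two branches of the Legendre transform}

For $\alpha\in\Omega$ consider the map
\[
F_\alpha:\cP\to\bbR^n,\qquad F_\alpha(x)=\frac{\partial W}{\partial\alpha}(x,\alpha)=2U(x)\alpha .
\]
Since $\langle F_\alpha,\alpha\rangle=2W$, this map is proper by (\ref{bounds}), locally uniformly in $\alpha$. Call a pair $(x_0,\alpha)\in\cP\times\Omega$ \emph{regular} if $F_\alpha(x_0)$ is a regular value of $F_\alpha$. The fiber of $F_\alpha$ through $x_0$ is then a finite set of points $x_0,\dots,x_J$. (In this section subscripts label points, not coordinates.) Call the pair \emph{separated} if, in addition, the numbers $w(x_j,\alpha)$ are distinct.

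\begin{lemma}\label{branches}
Let $\cU\subset\cP$ be an open ball. For a dense set of $v\in\cK$ there exist $x_0\in\cU$, $\alpha_1,\alpha_2\in\Omega$ and $\sigma=\pm1$ such that both pairs $(x_0,\alpha_i)$ are separated and
\begin{equation}\label{match}
\eta:=d_xW(x_0,\alpha_1)=\sigma\,d_xW(x_0,\alpha_2),\qquad\langle\eta,\alpha_1\rangle^2\neq\langle\eta,\alpha_2\rangle^2 .
\end{equation}
\end{lemma}

\begin{proof}
We will modify $v$ by adding a small homogeneous cubic centered at a point, multiplied by a cut-off function. This leaves $U$ unchanged at that point and makes an arbitrary small change in the third derivatives of $u$ there.

Pick $x_0\in\cU$ and let $T$ be the symmetric trilinear form given by the third derivatives of $u$ at $x_0$. At $x_0$ we have $d_xW=T(\alpha,\alpha,\cdot)$ and $W_{x\alpha}=2T(\alpha,\cdot,\cdot)$. After a modification we may assume that the cubic $T$ is non-singular, i.e.\ that $T(\alpha,\alpha,\cdot)\ne0$ for all non-zero $\alpha\in\bbC^n$. Then
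\[
[\alpha]\mapsto[T(\alpha,\alpha,\cdot)]
\]
is a finite self-map of $\CP^{n-1}$ of degree $2^{n-1}$, defined over $\bbR$. The preimage of its set of critical values is a proper algebraic subset, so some real point $[\alpha_1]$ lies over a regular value. The fiber through $[\alpha_1]$ is invariant under conjugation, and has an even number of points because $n\ge2$. Hence it contains a second real point $[\alpha_2]$. Rescaling $\alpha_2$ we get the equality in (\ref{match}). Both forms $T(\alpha_i,\cdot,\cdot)$ are non-degenerate, since the $[\alpha_i]$ are regular points.

In a basis beginning with $\alpha_1,\alpha_2$ the $2n$ components $T_{11k}$ and $T_{22k}$ are independent. We can therefore move $\eta$ slightly in any direction while preserving the equality in (\ref{match}), and so achieve the inequality.

The set of regular pairs is open, by properness. By Sard's theorem it is dense in the set where $W_{x\alpha}$ is invertible. The map $(x,\alpha)\mapsto(x,d_xW)$ near $(x_0,\alpha_1)$ and the map $(x,\alpha)\mapsto(x,\sigma d_xW)$ near $(x_0,\alpha_2)$ are diffeomorphisms onto neighborhoods of $(x_0,\eta)$. Moving $(x_0,\eta)$ slightly, and the $\alpha_i$ with it, we make both pairs regular.

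Finally, modify $v$ at each point other than $x_0$ of the two fibers, using cut-offs with small disjoint supports. The old points of each fiber remain in it. By regularity and properness, no new ones appear if the modifications are small. At each modified point, $w(\cdot,\alpha_i)$ is a non-constant polynomial in the coefficients of the cubic added there. So a generic small choice makes both pairs separated.
\end{proof}

\subsection{Oscillatory functions in $\cE(v)$}

Let $(x_0,\alpha_0)$ be a separated pair with fiber $x_0,\dots,x_J$. Let $\psi$ be a real quadratic polynomial with $d\psi(x_0)=d_xW(x_0,\alpha_0)$. Put $\Gamma=W_{xx}(x_0,\alpha_0)-\psi''$ and $L=W_{x\alpha}(x_0,\alpha_0)$. The matrix $L$ is symmetric and invertible. We will say that $\psi$ is \emph{admissible} if $\Gamma$ and the matrices
\begin{equation}\label{hess}
2U(x_j)-2U(x_0)+L\Gamma^{-1}L,\qquad0\le j\le J,
\end{equation}
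are invertible. This holds for an open dense set of Hessians $\psi''$.

Let $\psi$ be admissible. For $\alpha$ in a small ball $\cA\subset\Omega$ about $\alpha_0$, the function $W(\cdot,\alpha)-\psi$ has a non-degenerate critical point $x_0(\alpha)$ near $x_0$. Let $S(\alpha)$ be its critical value. This is the generalized Legendre transform of $-\psi$ in the sense of \cite{GW1}, and it satisfies $dS(\alpha)=F_\alpha(x_0(\alpha))$.

Consider the phase $\phi(x,\alpha)=W(x,\alpha)-S(\alpha)$. At $\alpha=\alpha_0$ the solutions of $\partial_\alpha\phi=0$ are the points $x_j$, and the Hessians $\phi_{\alpha\alpha}$ at these points are the matrices (\ref{hess}). By regularity and properness we can shrink $\cA$ so that the following statements hold.
\begin{itemize}
\item The zero set of $\partial_\alpha\phi$ in $\cP\times\cA$ is the union of $J+1$ graphs, $x=x_j(\alpha)$, on which $\phi_{\alpha\alpha}$ is invertible.
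\item The maps $x_j(\cdot)$ are diffeomorphisms of $\cA$ onto disjoint open sets $\cN_j$.
\item For each $\alpha\in\cA$ the numbers $w_j(\alpha)=w(x_j(\alpha),\alpha)$ are distinct.
\end{itemize}
Let $\alpha(x)$, $x\in\cN_0$, be the inverse of $x_0(\cdot)$. It is the only critical point of $\phi(x,\cdot)$ in $\cA$, and
\begin{equation}\label{crit}
\phi(x,\alpha(x))=\psi(x),\qquad d_xW(x,\alpha(x))=d\psi(x).
\end{equation}

\begin{lemma}\label{packet}
Given $\chi\in C_0^\infty(\cN_0)$ and $N>0$, there are polynomials $c_0,\dots,c_J$ in $1/\omega$, with coefficients in $C_0^\infty(\cA)$, such that
\begin{equation}\label{I}
I(x)=\sum_{k=0}^J\omega^{\frac n2-2k}\int c_k(\alpha,\omega)\,e^{-i\omega S(\alpha)}E_k(x,\alpha;1-i\omega)\,d\alpha
\end{equation}
satisfies $\|I-\chi e^{i\omega\psi}\|_{L^1(\cP)}=O(\omega^{-N})$ as $\omega\to+\infty$.
\end{lemma}

\begin{proof}
For any such $c_k$, (\ref{I}) is an oscillatory integral with phase $\omega\phi$. For $x$ near $\partial\cP$ we have $|\partial_\alpha\phi|\ge1$ on the support of the amplitude. Each integration by parts in $\alpha$ loses at most a power of $1/\delta(x)$, and this is absorbed by the factor $e^{-W}\le e^{-c/\delta}$ in the amplitude. So $I=O(\omega^{-\infty})$ uniformly near $\partial\cP$.

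On the rest of $\cP$ we apply stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{H}. This gives a uniform expansion
\[
I\sim\sum_{j=0}^Je^{i\omega\psi_j}\sum_{m\ge0}\omega^{-m}a_{jm},\qquad a_{jm}\in C_0^\infty(\cN_j),
\]
where $\psi_j$ is the critical value of $\phi$ over $\cN_j$, so that $\psi_0=\psi$. Let $c_{km}$ be the coefficient of $\omega^{-m}$ in $c_k$. By Lemma \ref{top}(1),
\[
a_{jm}(x_j(\alpha))=e_j(\alpha)\sum_{k=0}^Jc_{km}(\alpha)\frac{(-w_j(\alpha)/12)^k}{k!}+\cdots,
\]
where $e_j$ is smooth and nowhere zero, and the dots depend only on the $c_{km'}$ with $m'<m$. Since the $w_j(\alpha)$ are distinct, this is an invertible Vandermonde system. We can therefore choose the $c_{km}$ recursively so that $a_{00}=\chi$ and all other $a_{jm}$ with $m<N$ vanish.
\end{proof}

\subsection{Perturbing the metric}

\begin{lemma}\label{bump}
Let $v$ and $\cU$ satisfy the conclusion of Lemma \ref{branches}. There is a probability density $\rho\in C_0^\infty(\cU)$ such that, for every $\eps>0$, every neighborhood of $v$ in $\cK$ contains a $v'$ with $\operatorname{dist}_{L^1}(\rho,\cE(v'))<\eps$.
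\end{lemma}

\begin{proof}
Choose $\psi$ with $d\psi(x_0)=\eta$ so that $\psi$ is admissible for $(x_0,\alpha_1)$ and $\sigma\psi$ is admissible for $(x_0,\alpha_2)$. Let $\alpha_1(x)$ and $\alpha_2(x)$ be the corresponding critical points in (\ref{crit}). By (\ref{match}) there is a neighborhood $\cN\subset\cU$ of $x_0$ on which both are defined and on which
\[
R(x)=\langle d\psi,\alpha_1(x)\rangle^2-\sigma\langle d\psi,\alpha_2(x)\rangle^2
\]
does not vanish. Let $\rho\in C_0^\infty(\cN)$ be any probability density and let $\chi=\rho/R$. Choose a real $\chi_1\in C_0^\infty(\cN)$ equal to $1$ on $\operatorname{supp}\chi$. With $h_\pm$ as in (\ref{hpm}), let $h$ be the real function $h_++h_-$.

Fix a large integer $N$. Let $I_1$ be the approximation (\ref{I}) to $\chi e^{i\omega\psi}$ built from $(x_0,\alpha_1)$. Let $I_2$ be the approximation to $\chi e^{i\sigma\omega\psi}$ built from $(x_0,\alpha_2)$, replaced by its complex conjugate if $\sigma=-1$. Now keep the functions $c_k$ and $S$ in (\ref{I}) fixed, but compute $E_k$ with $v+\tau h$ in place of $v$. For small $\tau$ this defines functions
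\[
I_1(\tau),\ I_2(\tau)\in\cE(v+\tau h).
\]
By Lemma \ref{packet},
\begin{equation}\label{zero}
I_1(0)-I_2(0)=O(\omega^{-N}).
\end{equation}
Here and below all estimates are in $L^1(\cP)$.

The derivatives $I_i'(0)$ are supported in $\operatorname{supp}\chi_1$, where the only critical point of the phase is $\alpha_i(x)$. Apply stationary phase, using parts (2) and (3) of Lemma \ref{top} together with (\ref{crit}). We get
\begin{align*}
I_1'(0)&=\omega\big(-i\langle d\psi,\alpha_1(x)\rangle^2\chi+r_1e^{2i\omega\psi}\big)+O(1),\\
I_2'(0)&=\omega\big(-i\sigma\langle d\psi,\alpha_2(x)\rangle^2\chi+r_2e^{2i\omega\psi}\big)+O(1),
\end{align*}
with $r_1,r_2\in C_0^\infty(\cN)$ independent of $\omega$. In the first line the two terms come from $h_-$ and $h_+$ respectively. For the second line with $\sigma=-1$, apply the same computation to $-\psi$, which leaves $h$ unchanged, and then conjugate. Setting $r=r_1-r_2$ we have
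\begin{equation}\label{first}
I_1'(0)-I_2'(0)=\omega\big(-i\rho+re^{2i\omega\psi}\big)+O(1).
\end{equation}
To remove the oscillating term, apply Lemma \ref{packet} to $(x_0,\alpha_1)$ once more, with $r$ and $2\omega$ in place of $\chi$ and $\omega$. This gives $I_3(\tau)\in\cE(v+\tau h)$ with
\begin{equation}\label{third}
I_3(0)=re^{2i\omega\psi}+O(\omega^{-N}).
\end{equation}

Only finitely many $E_k$ occur in $I_1,I_2,I_3$, and which ones occur does not depend on $N$. They involve boundedly many derivatives of $v+\tau h$, they depend on $\tau$ only over the compact set $\operatorname{supp}\chi_1$, and $|e^{-zW}|\le1$. Hence there is an $N_0$, independent of $N$, such that
\[
I_i'(\tau)=O(\omega^{N_0}),\qquad I_i''(\tau)=O(\omega^{N_0})\qquad\text{for }|\tau|\le\omega^{-N_0},\quad i=1,2,3 .
\]
Take $N>N_0$ and $\tau=\omega^{-N}$. By Taylor's formula and (\ref{zero})--(\ref{third}),
\[
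\frac{I_1(\tau)-I_2(\tau)}{\tau\omega}-I_3(\tau)=-i\rho+O(\omega^{-1}).
\]
The left hand side lies in $\cE(v+\tau h)$, and $\|\tau h\|_{C^N}=O(\omega^{-2})$. Every neighborhood of $v$ in $\cK$ contains a $C^N$-ball about $v$ for some $N>N_0$, so the lemma follows on letting $\omega\to\infty$.
\end{proof}

A category argument, in the manner of Uhlenbeck \cite{U}, now yields our second main result.

\begin{theorem}\label{main2}
Let $M$ be a compact toric manifold of dimension $2n\ge4$. There is a dense $G_\delta$ subset $\cK_0\subset\cK$ such that every metric \eqref{metric} with $v\in\cK_0$ has the following property. If $V_1$ and $V_2$ are continuous real $G$-invariant functions on $M$, and $\hbar^2\Delta+V_1$ and $\hbar^2\Delta+V_2$ have the same equivariant spectrum for infinitely many $\hbar>0$, then $V_1=V_2$.
\end{theorem}

\begin{proof}
For a ball $\cU\subset\cP$ and an integer $m\ge1$, let $\mathcal O(\cU,m)$ be the set of $v\in\cK$ for which some probability density $\rho\in C_0^\infty(\cU)$ has $\operatorname{dist}_{L^1}(\rho,\cE(v))<1/m$. This inequality is witnessed by a finite linear combination of the functions (\ref{Ek}), and these depend continuously on $v$. So $\mathcal O(\cU,m)$ is open. It is dense by Lemmas \ref{branches} and \ref{bump}. Let $\cK_0$ be the intersection of these sets over all $m$ and all balls with rational center and radius. By Baire's theorem $\cK_0$ is dense.

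Let $v\in\cK_0$ and suppose that $f=V_1-V_2$ is not zero. Interchanging $V_1$ and $V_2$ if necessary, we have $f\ge c>0$ on one of these balls, $\cU$. By Proposition \ref{annihilate}, $f$ annihilates $\cE(v)$. For each $m$, the density $\rho$ in the definition of $\mathcal O(\cU,m)$ therefore satisfies
\[
c\le\int f\rho\,dx\le\|f\|_\infty/m .
\]
This is impossible for large $m$.
\end{proof}

\begin{remarks}
(1) Some restriction on the metric is necessary. If $\cP=-\cP$ and $v$ is even, then $(x,\theta)\mapsto(-x,\theta)$ is an isometry commuting with $G$. In this case $V(x)$ and $V(-x)$ have the same equivariant spectrum for every $\hbar$.

\noindent(2) Theorem \ref{main2} does not say whether a particular metric lies in $\cK_0$. For instance, it does not settle the case of the canonical metrics on Hirzebruch surfaces studied in \cite{GW1}. We have also left open whether one value of $\hbar$ suffices in Theorem \ref{main1}.
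\end{remarks}

\end{document}
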